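\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}

\title{A short proof of the stochastic acceleration limit in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Komorowski and Ryzhik proved that the momentum of a particle in a weak, stationary, mixing potential on the plane converges to a diffusion on a circle. We give a short proof under the same hypotheses. It needs no stopping times, path-dependent cut-offs or heat kernel bounds.
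\end{abstract}

\section{Introduction}

A weak random potential hardly changes the speed of a classical particle, but over long times it randomizes the direction of motion. For the Hamiltonian $|v|^2/2+\sqrt\delta H(x)$, with $H$ a stationary mixing field on $\R^d$, this happens over times and distances of order $1/\delta$. On that scale the equations of motion are
\begin{equation}\label{motion}
\dot X^\delta=V^\delta,\qquad
\dot V^\delta=-\frac1{\sqrt\delta}\,\nabla H\Big(\frac{X^\delta}{\delta}\Big),\qquad
X^\delta(0)=x_0,\quad V^\delta(0)=v_0 .
\end{equation}
For $d\ge3$, Kesten and Papanicolaou \cite{KP} showed that $V^\delta$ converges in law, as $\delta\downarrow0$, to a diffusion on the sphere of radius $|v_0|$.

The plane is harder, because the trajectory crosses itself and returns to parts of the medium that have already acted on it. D\"urr, Goldstein and Lebowitz \cite{DGL} treated potentials generated by Poisson scatterers, and Kirkpatrick \cite{Ki} carried their method to other scalings. The theorem for general mixing potentials in the plane is due to Komorowski and Ryzhik \cite{KR}. Related work deals with longer times \cite{KR2}, the low density regime \cite{LT}, and moving scatterers in dimensions $d\ge4$ \cite{BL}.

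Our purpose is to give a simpler proof of the theorem of \cite{KR}. The known proofs stop or modify the motion when it behaves badly, prove tightness of the modified process, identify its limit by a martingale problem, and then remove the modification. In \cite{KR} this takes three time meshes, four stopping times and eight exponents. The force is multiplied by a smooth cut-off that depends on the whole past. To remove it, one concatenates the path with the limit diffusion and applies the hypoelliptic density bounds of Kusuoka and Stroock \cite{KS}.

We work with the true trajectory and modify only the noise that drives it. In a suitable angular coordinate the limit solves $dY=b(Y)\,dt+dW$, so it is a continuous function of the Brownian path $W$. We cut time into short steps and read off the increments of an approximate $W$ from the trajectory. If the region just ahead of the particle has already been visited, we record a coin toss instead. The recorded process converges to Brownian motion by the martingale central limit theorem, \emph{however many coins are used}. A deterministic argument then shows that only boundedly many coins have been used if the recorded path is close to a typical Brownian path. The coins therefore have no effect on the limit.

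Several ingredients come from earlier work. The expansion around free flight, with conditioning on a slightly earlier time, goes back to \cite{KP}. That transversal crossings are harmless is the central geometric idea of both \cite{DGL} and \cite{KR}, and \cite{DGL} already excludes tangential crossings for the isotropic limit process. Independent randomness is substituted during crossings in the tightness proof for the stopped Poisson model in \cite[Section 3]{Ki}, which follows \cite{DGL}; the coupling in \cite{LT} is similar in spirit. Correcting a process by a conditional expectation of its future is a device of Kurtz \cite{Ku}. Our proof of transversality is the usual Sard argument of differential topology, combined with the fibering of Gaussian measures as in \cite{DLS}. Our contribution is the combination of an unconditional limit theorem for the noise with a pathwise stability argument, which replaces the whole cut-off construction.

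Section \ref{sec:prelim} gives the hypotheses and the theorem. In Section \ref{sec:noise} we construct the noise and deduce its convergence from a one-step estimate, Proposition \ref{prop:step}. That estimate is proved in Section \ref{sec:step}, and the theorem in Section \ref{sec:main}. An elementary lemma on plane curves is proved in the appendix.

\section{Preliminaries and the main result}\label{sec:prelim}

\subsection{The notation}

We write $\R^2_*=\R^2\setminus\{0\}$, $e(\theta)=(\cos\theta,\sin\theta)$ and $e^\perp(\theta)=(-\sin\theta,\cos\theta)$. For a path $w$ we set $\|w\|_t=\sup_{0\le s\le t}|w(s)|$. Disks are open. The time horizon $T>0$ is arbitrary but fixed, and $\ep:=\sqrt\delta$ is taken as small as needed. The constants $C$ and the bounds implicit in $O(\cdot)$ and $o(\cdot)$ are deterministic, and depend only on $T$ and the law of $H$. The symbol $O(\ep^\infty)$ means $O(\ep^p)$ for every $p$.

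\subsection{The random medium}\label{sec:medium}

Let $H$ be a measurable, strictly stationary random field on $\R^2$ with mean zero and covariance $R(x)=\E[H(x)H(0)]$. For $B\subset\R^2$ let $\cH(B)$ be the $\sigma$-algebra generated by $H(x)$, $x\in B$. With $\mathbb D_L=\{|x|<L\}$, put
\[
\phi(r)=\sup\big\{|\Pp(A')-\Pp(A'|A)|:\ L>0,\ A\in\cH(\mathbb D_L),\ \Pp(A)>0,\ A'\in\cH(\mathbb D_{L+r}^c)\big\}.
\]
The hypotheses are those of \cite{KR}.
\begin{itemize}
\item[(B)] Almost surely $H\in C^2$, and $H$, $\nabla H$, $\nabla^2H$ are bounded by a deterministic constant.
\item[(M)] $\sup_{r>0}r^p\phi(r)<\infty$ for every $p>0$.
\item[(ND)] $R\in C^\infty(\R^2)$, and there is no line through the origin on which $\hat R(\xi)=\int R(x)e^{-i\xi\cdot x}dx$ vanishes identically.
\end{itemize}

Mixing enters only through the classical covariance inequality \cite[Theorem 17.2.1]{IL}. Let $B'\subset B$ be concentric disks whose radii differ by at least $r$; by stationarity the center is arbitrary. If $U$ is $\cH(B^c)$-measurable and $U'$ is $\cH(B')$-measurable, then
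\begin{equation}\label{cov}
|\E[UU']-\E U\,\E U'|\le4\phi(r)\|U\|_{L^\infty}\|U'\|_{L^\infty}.
\end{equation}
Differentiating under the expectation gives, for $|\alpha|,|\beta|\le2$,
\begin{equation}\label{corr}
\E\,\partial^\alpha H(x)=0,\qquad
\E[\partial^\alpha H(x)\,\partial^\beta H(x')]=(-1)^{|\beta|}\partial^{\alpha+\beta}R(x-x').
\end{equation}
By \eqref{cov}, $R$ and its derivatives of order at most four therefore decay faster than any power.

No bound on $\nabla^3H$ is assumed. The following lemma takes its place.

\begin{lemma}\label{lem:mod}
Let $\mu_r(x)=\sup_{|z|\le r}|\nabla^2H(x+z)-\nabla^2H(x)|$. Then $\E\mu_r(x)\le Cr$ for $0<r<1$.
\end{lemma}

\begin{proof}
Take $x=0$ and let $H_n$ be standard mollifications of $H$. The covariance of $H_n$ is a mollification of $R\in C^\infty$, so each of its derivatives at the origin is bounded uniformly in $n$. Hence $\sup_{n,x}\E|\partial^\alpha H_n(x)|^2<\infty$ for every $\alpha$. The Sobolev embedding $W^{5,2}(\mathbb D_1)\subset C^3(\overline{\mathbb D}_1)$ gives $\E\sup_{\mathbb D_1}|\nabla^3H_n|\le C$. This proves the claim for $H_n$, and Fatou's lemma proves it for $H$.
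\end{proof}

\subsection{The main result}

For $v\in\R^2_*$ define
\begin{equation}\label{coeff}
D(v)=-\int_0^\infty\nabla^2R(sv)\,ds,\qquad
E(v)=\operatorname{div}D(v)=-\int_0^\infty s\,\nabla\Delta R(sv)\,ds,
\end{equation}
and
\begin{equation}\label{gen}
\cL f=\operatorname{div}(D\nabla f)=\operatorname{tr}(D\nabla^2f)+E\cdot\nabla f .
\end{equation}
Since $R$ is even, $D(v)=-\frac1{2|v|}\int_\R\nabla^2R(sv/|v|)\,ds$, which is the form used in \cite{KR}.

\begin{theorem}[Komorowski and Ryzhik]\label{thm}
Let $H$ be as in Section \ref{sec:medium} and let $v_0\ne0$. Let $V$ be the diffusion with generator $\cL$ started at $v_0$, and let $X(t)=x_0+\int_0^tV(s)\,ds$. Then, as $\delta\downarrow0$, the solution $(X^\delta,V^\delta)$ of \eqref{motion} converges in law to $(X,V)$ in $C([0,\infty);\R^2\times\R^2_*)$.
\end{theorem}

The proof rests on three independent facts. First, if a small disk ahead of the particle is unvisited, the next increment of the angle has the correct conditional mean and variance (Proposition \ref{prop:step}). Second, a curve that is $C^1$-close to a fixed curve with only transversal crossings finds this disk visited in a bounded number of steps, however small the steps are (Lemma \ref{lem:count}). Third, the limit curve has only transversal crossings (Lemma \ref{lem:trans}).

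\section{The driving noise}\label{sec:noise}

\subsection{The limit process in the angle variable}

The matrix $D(v)$ is symmetric and homogeneous of degree $-1$, and $D(v)v=\nabla R(0)=0$. For $v=|v|e(\theta)$ we thus have
\begin{equation}\label{polar}
D(v)=|v|^{-1}a(\theta)\,e^\perp(\theta)\otimes e^\perp(\theta),\qquad
\cL f=|v|^{-3}\partial_\theta\big(a(\theta)\partial_\theta f\big).
\end{equation}
The $2\pi$-periodic function $a$ is $C^2$, by the decay of the derivatives of $R$. The function $P(z)=\int_\R R(se+ze^\perp)\,ds$ has Fourier transform $\lambda\mapsto\hat R(\lambda e^\perp)$, so
\[
a(\theta)=-\frac12P''(0)=\frac1{4\pi}\int_\R\lambda^2\hat R(\lambda e^\perp(\theta))\,d\lambda .
\]
As $\hat R$ is continuous and nonnegative, (ND) gives $a>0$.

By stationarity we may take $x_0=0$. The time change $t\mapsto t/|v_0|$ makes the initial speed one and replaces $H$ by $|v_0|^{-2}H$, hence $a$ by $|v_0|^{-4}a$. This agrees with \eqref{polar}, so we may also take $v_0=e(\theta_0)$.

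We now normalize the diffusion coefficient by the Lamperti change of variable. Set
\[
g(\theta)=\int_{\theta_0}^\theta\frac{d\theta'}{\sqrt{2a(\theta')}},\qquad
b=(ag')'\circ g^{-1},\qquad u=e\circ g^{-1}.
\]
Then $g$ is a $C^3$ diffeomorphism of $\R$, and $b$ and $u$ are periodic and $C^1$. The vector $u'$ is nonzero and perpendicular to the unit vector $u$. For $w\in C[0,T]$ let $\cS w$ be the solution of
\[
(\cS w)(t)=w(t)+\int_0^tb\big((\cS w)(s)\big)\,ds .
\]
By Gronwall's inequality,
\begin{equation}\label{lip}
\|\cS w-\cS w'\|_t\le C\|w-w'\|_t,\qquad t\le T.
\end{equation}
By \eqref{polar} and It\^o's formula, the limit process on $[0,T]$ is
\begin{equation}\label{limit}
Y=\cS W,\qquad V=u(Y),\qquad X(t)=\int_0^tu(Y(s))\,ds,
\end{equation}
where $W$ is a standard Brownian motion.

\subsection{Free and blocked steps}

Let $F=-\nabla H$. The microscopic variables $x(t)=\ep^{-2}X^\delta(\ep^2t)$ and $v(t)=V^\delta(\ep^2t)$ satisfy
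\[
\dot x=v,\qquad \dot v=\ep F(x).
\]
Conservation of energy gives $|v(t)|=1+O(\ep)$ at all times. Let $\theta(t)$ be the continuous argument of $v(t)$ with $\theta(0)=\theta_0$, and put $y(t)=g(\theta(t))$ and $Y^\delta(t)=y(t/\ep^2)$. Then
\begin{equation}\label{apriori}
\dot y=O(\ep),\qquad V^\delta=u(Y^\delta)+O(\ep).
\end{equation}

We use a lag $\rho$ and a step length $\ell$, which equals $h$ in macroscopic units:
\[
\rho=\ep^{-1/20},\qquad \ell=\ep^{-1/5},\qquad h=\ep^2\ell .
\]
These powers are chosen so that $\rho^2/\ell\to0$ and $\ep\ell^4\to0$.

Let $Z$ be a $C^1$ plane curve and $k\ge0$ an integer. We call step $k$ \emph{blocked} for $Z$ if $Z([0,kh])$ meets the disk
\begin{equation}\label{ahead}
\text{with center }\ Z(kh)+h\dot Z(kh)\ \text{ and radius }\ h|\dot Z(kh)|.
\end{equation}
Otherwise the step is \emph{free}. This disk lies directly ahead of the point $Z(kh)$, which is on its boundary. We call a $C^1$ curve $\gamma:[0,T]\to\R^2$ \emph{transversal} if $\det(\dot\gamma(s),\dot\gamma(t))\ne0$ whenever $s<t$ and $\gamma(s)=\gamma(t)$.

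\begin{lemma}\label{lem:count}
For every transversal curve $\gamma$ with $|\dot\gamma|=1$ there are $\eta>0$ and $n<\infty$ with the following property. If $h\le\eta$, $T'\le T$ and
\[
\|Z-\gamma\|_{T'}+\|\dot Z-\dot\gamma\|_{T'}\le\eta,
\]
then at most $n$ of the steps $k\le T'/h$ are blocked for $Z$.
\end{lemma}

The proof is in Appendix \ref{app}.

\subsection{Convergence of the noise}

Let $\cF_k$ be generated by $(x(t),v(t))$, $t\le k\ell$, and let $G_k\in\cF_k$ be the event that step $k$ is free for $X^\delta$. Even on $G_k$, the force just after time $k\ell$ is correlated with the past. To skip this initial stretch we look ahead by $\rho$, and define
\[
\tilde y_k=\E[y(k\ell+\rho)\,|\,\cF_k],\qquad
\zeta_k=\tilde y_{k+1}-\tilde y_k-h\,b(y(k\ell)).
\]
The variable $\zeta_k$ is $\cF_{k+1}$-measurable, and \eqref{apriori} gives
\begin{equation}\label{small}
\tilde y_k=y(k\ell)+O(\ep\rho),\qquad \zeta_k=O(\ep\ell).
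\end{equation}

\begin{proposition}\label{prop:step}
Uniformly in $k\le T/h$,
\[
\E\Big[\one_{G_k}\big|\E[\zeta_k|\cF_k]\big|\Big]=o(h),\qquad
\E\Big[\one_{G_k}\big|\E[\zeta_k^2|\cF_k]-h\big|\Big]=o(h).
\]
\end{proposition}

We postpone the proof to the next section and construct the noise. Let $\sigma_0,\sigma_1,\dots$ be independent fair signs, independent of $H$, and put
\[
\zeta_k'=\one_{G_k}\zeta_k+\one_{G_k^c}\sqrt h\,\sigma_k,\qquad
W^\delta(kh)=\sum_{j<k}\zeta_j',
\]
with $W^\delta$ linear between mesh points. Let $N_k$ be the number of blocked steps of $X^\delta$ among $0,\dots,k-1$, and let $K=\lfloor T/h\rfloor+1$.

\begin{proposition}\label{prop:noise}
The process $W^\delta$ converges in law in $C[0,T]$ to a standard Brownian motion. Moreover, almost surely
\begin{equation}\label{pathwise}
Y^\delta=\cS(W^\delta+\cE^\delta),\qquad\text{where}\quad
\|\cE^\delta\|_{kh}\le C\ep\ell\,(1+N_k)\quad\text{for all }k\le K .
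\end{equation}
\end{proposition}

\begin{proof}
We use the martingale central limit theorem in the following form. Suppose that $\zeta_k'$ is $\cG_{k+1}$-measurable for a filtration $(\cG_k)$, that $\sup_k\|\zeta'_k\|_{L^\infty}\to0$, and that for every $T$
\begin{equation}\label{clt}
\sum_{k\le T/h}\Big(\big|\E[\zeta_k'|\cG_k]\big|+\big|\E[(\zeta_k')^2|\cG_k]-h\big|\Big)\to0\quad\text{in probability}.
\end{equation}
Then the interpolated partial sums converge in law to Brownian motion. This is \cite[Theorem 7.1.4]{EK} applied to the differences $\zeta_k'-\E[\zeta_k'|\cG_k]$.

Let $\cG_k$ be generated by $\cF_k$ and $\sigma_0,\dots,\sigma_{k-1}$. We have $\zeta_k'=O(\ep\ell)$. The $k$-th term of \eqref{clt} vanishes off $G_k$, and has expectation $o(h)$ by Proposition \ref{prop:step}. This proves the convergence.

Define $\cE^\delta(t)=Y^\delta(t)-\int_0^tb(Y^\delta(s))\,ds-W^\delta(t)$, so that the identity in \eqref{pathwise} holds. Both $Y^\delta$ and $\cE^\delta$ vary by $O(\ep\ell)$ during one step. Replace the integral by its Riemann sum and use \eqref{small} and $y(0)=0$. For $k\le K$ this gives
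\[
\cE^\delta(kh)=\sum_{j<k}(\zeta_j-\zeta_j')+O(\ep\ell).
\]
At most $N_k$ terms of the sum are nonzero, and each is $O(\ep\ell)$.
\end{proof}

\section{The proof of Proposition \ref{prop:step}}\label{sec:step}

It suffices to treat events on which the state at time $k\ell$ is almost deterministic.

\begin{lemma}\label{lem:cell}
Let $\bar x,\bar v\in\R^2$ be deterministic. Let $A\in\cF_k$ be a subset of $G_k$ on which $|x(k\ell)-\bar x|\le\ep^2$ and $|v(k\ell)-\bar v|\le\ep^2$. Then, uniformly in $k$, $\bar x$, $\bar v$ and $A$,
\begin{align}
\E[\zeta_k\one_A]&=o(h)\,\Pp(A)+O(\ep^\infty),\label{mean}\\
\E[(\zeta_k^2-h)\one_A]&=o(h)\,\Pp(A)+O(\ep^\infty).\label{var}
\end{align}
\end{lemma}

Indeed, for $k\le T/h$ we have $|x(k\ell)|\le2T\ep^{-2}$ and $|v(k\ell)|\le2$. Divide this region of $\R^4$ into $O(\ep^{-12})$ cells of diameter at most $\ep^2$. Partition $G_k$ according to the cell containing $(x(k\ell),v(k\ell))$ and the signs of $\E[\zeta_k|\cF_k]$ and $\E[\zeta_k^2|\cF_k]-h$. Summing the absolute values of \eqref{mean} and \eqref{var} over the partition gives Proposition \ref{prop:step}.

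In proving the lemma we may assume $\Pp(A)>0$, so that $|\bar v|=1+O(\ep)$.

\subsection{Decoupling from the past}

For $0\le s<\ell$ let $B_s$ be the disk with center $\bar x+\ell\bar v$ and radius $(\ell-s)|\bar v|$. These disks are concentric and shrink as $s$ grows, and
\[
\bar x+t\bar v\in B_s\quad\Longleftrightarrow\quad s<t<2\ell-s .
\]
On $A$, the center and radius of $B_0$ are within $O(\ep^2\ell)$ of those of the disk \eqref{ahead}, written in microscopic units. Since step $k$ is free on $A$, the set $x([0,k\ell])$ avoids $B_1$ there.

It follows that $A\in\cH(B_2^c)$, up to a null set. To check this, write $A$ as the event that the trajectory on $[0,k\ell]$ belongs to a Borel set of paths, all of which avoid $B_1$. Fix a smooth function $\chi$ equal to one outside $B_1$ and to zero near $\overline{B_2}$. By uniqueness, the trajectories in the fields $F$ and $\chi F$ coincide on $[0,k\ell]$ if either of them avoids $B_1$. So $A$ is the same event for the second trajectory, which is $\cH(B_2^c)$-measurable.

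By \eqref{cov} and (M), we conclude that
\begin{equation}\label{fresh}
\E[U\one_A]=\Pp(A)\,\E U+O(\ep^\infty)
\end{equation}
whenever $U$ is $\cH(B_{\rho/3})$-measurable and $U=O(\ell^2)$. Note that $B_{\rho/3}$ contains the unit disks around all the points $\bar x+t\bar v$ with $\rho/2\le t\le\ell+\rho$.

\subsection{The expansion around a straight line}

We work on $A$, with $0\le t\le2\ell$. Write $F_t=F(\bar x+t\bar v)$ and $M_t=\nabla F(\bar x+t\bar v)$; the matrix $M_t$ is symmetric. As $F$ is bounded, the deviations
\[
v_t^*=v(k\ell+t)-\bar v,\qquad x_t^*=x(k\ell+t)-\bar x-t\bar v
\]
satisfy $v^*_t=O(\ep\ell)$ and $|x^*_t|\le r:=C\ep\ell^2<1$. Hence $F(x(k\ell+t))=F_t+O(\ep\ell^2)$, and integrating the equations of motion gives
\begin{equation}\label{dev}
v_t^*=\ep\int_0^tF_s\,ds+O(\ep^2\ell^3),\qquad
x_t^*=\ep\int_0^t(t-s)F_s\,ds+O(\ep^2\ell^4).
\end{equation}

Let $f(v)=g(\arg v)$. Its branches differ by constants, so its derivatives are single-valued. Those of order one to three are bounded on $\{1/2\le|v|\le2\}$. Below, $\nabla f$, $\nabla^2f$ and $\cL f$ without an argument are evaluated at $\bar v$, and so are deterministic. By \eqref{polar},
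\begin{equation}\label{fvalues}
2\nabla f\cdot D(\bar v)\nabla f=1+O(\ep),\qquad
\cL f=b(y(k\ell))+O(\ep)\quad\text{on }A .
\end{equation}
Put $m_t=\mu_r(\bar x+t\bar v)$, a bounded random variable. Since $\dot y=\ep\nabla f(v)\cdot F(x)$, Taylor's formula gives
\[
\dot y(k\ell+t)=\ep\big(\nabla f+\nabla^2f\,v_t^*+O(\ep^2\ell^2)\big)\cdot\big(F_t+M_tx_t^*+O(rm_t)\big).
\]
Inserting \eqref{dev}, we obtain
\begin{equation}\label{expand}
\dot y(k\ell+t)=\ep\,\nabla f\cdot F_t+\ep^2\int_0^tq_{s,t}\cdot F_s\,ds+O\big(\ep^3\ell^4+\ep^2\ell^2m_t\big),
\end{equation}
where
\[
q_{s,t}=\nabla^2f\,F_t+(t-s)M_t\nabla f .
\]
The vector $q_{s,t}$ is $O(\ell)$, has mean zero, and depends only on the field near $\bar x+t\bar v$.

\subsection{The proof of \eqref{mean}}

Since $A\in\cF_k$, the conditional expectations in the definition of $\zeta_k$ can be dropped:
\begin{equation}\label{tower}
\E[\zeta_k\one_A]=\int_\rho^{\ell+\rho}\E\Big[\big(\dot y(k\ell+t)-\ep^2b(y(k\ell))\big)\one_A\Big]dt .
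\end{equation}
Fix $t\in[\rho,\ell+\rho]$ and consider the terms of \eqref{expand}. For the first and the last, \eqref{fresh} and Lemma \ref{lem:mod} give
\[
\E[F_t\one_A]=O(\ep^\infty),\qquad \E[m_t\one_A]\le C\ep\ell^2\,\Pp(A)+O(\ep^\infty).
\]
For the middle term we claim that
\begin{equation}\label{middle}
\E[q_{s,t}\cdot F_s\,\one_A]=\Pp(A)\,\E[q_{s,t}\cdot F_s]+O(\ep^\infty),\qquad 0\le s\le t.
\end{equation}
If $s\ge\rho/2$, this is \eqref{fresh}. If $s<\rho/2$, then $F_s$ and $F_s\one_A$ are $\cH(B_{\rho/2}^c)$-measurable, while $q_{s,t}$ is centered and $\cH(B_{3\rho/4})$-measurable. By \eqref{cov}, both expectations in \eqref{middle} are then $O(\ep^\infty)$, and the claim follows.

By \eqref{corr}, \eqref{coeff} and $t\ge\rho$,
\[
\int_0^t\E[q_{s,t}\cdot F_s]\,ds
=-\int_0^t\Big(\operatorname{tr}\big(\nabla^2R(s\bar v)\nabla^2f\big)+s\,\nabla\Delta R(s\bar v)\cdot\nabla f\Big)ds
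=\cL f+O(\ep^\infty).
\]
Together with \eqref{fvalues}, these estimates show that the integrand in \eqref{tower} is $O(\ep^3\ell^4)\Pp(A)+O(\ep^\infty)$. The integral is therefore $O(h\,\ep\ell^4)\Pp(A)+O(\ep^\infty)$. As $\ep\ell^4\to0$, this proves \eqref{mean}.

\subsection{The proof of \eqref{var}}

Let $I=\int_\rho^{\ell+\rho}\nabla f\cdot F_t\,dt$. All terms on the right of \eqref{expand} after the first are $O(\ep^2\ell^2)$. Using \eqref{small} and $\ep\ell^3\le1$, we get on $A$
\[
\zeta_k=y(k\ell+\ell+\rho)-y(k\ell+\rho)+O(\ep\rho)=\ep\big(I+O(\rho)\big).
\]
By \eqref{corr}, \eqref{coeff} and \eqref{fvalues},
\[
\E I^2=-2\int_0^\ell(\ell-s)\,\nabla f\cdot\nabla^2R(s\bar v)\nabla f\,ds
=2\ell\,\nabla f\cdot D(\bar v)\nabla f+O(1)=\ell+O(1).
\]
In particular $\E|I|=O(\sqrt\ell)$. Applying \eqref{fresh} to $I^2$ and $|I|$, we find
\[
\E[\zeta_k^2\one_A]=\ep^2\big(\ell+O(\rho\sqrt\ell+\rho^2)\big)\Pp(A)+O(\ep^\infty).
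\]
As $\rho^2/\ell\to0$, this proves \eqref{var}, and with it Lemma \ref{lem:cell} and Proposition \ref{prop:step}. \qed

\section{The proof of Theorem \ref{thm}}\label{sec:main}

\subsection{The self-intersections of the limit curve}

We use the simplest case of Sard's theorem \cite{Sa}: the critical values of a $C^1$ map from $\R^2$ to $\R^2$ form a Lebesgue null set. It implies that two $C^1$ arcs have no tangency for almost every translation of one of them. For the limit curve, the translation is supplied by the piece of trajectory between the two arcs.

\begin{lemma}\label{lem:trans}
The curve $X$ in \eqref{limit} is almost surely transversal.
\end{lemma}

\begin{proof}
Since $b$ is bounded, Girsanov's theorem shows that the law of $Y$ on $C[0,T]$ is absolutely continuous with respect to Wiener measure. We may thus assume that $Y$ is a Brownian motion, and use L\'evy's construction
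\[
Y(t)=\xi_0\,t/\sqrt T+\sum_{i\ge1}\xi_i\Lambda_i(t).
\]
Here the $\xi_i$ are independent standard Gaussian variables, and the $\Lambda_i\ge0$ are the Schauder tent functions over the dyadic subintervals of $[0,T]$.

Fix rationals $0<p<q<T$ and indices $i\ne j$ with $\Lambda_i,\Lambda_j$ supported in $[p,q]$. Freeze all coefficients except $\xi_i,\xi_j$. For $(s,t)\in[0,p]\times[q,T]$ we have $X(t)-X(s)=\Psi(\xi_i,\xi_j)-\Gamma(s,t)$, where
\[
\Psi(\xi_i,\xi_j)=\int_p^qu(Y),\qquad \Gamma(s,t)=-\int_s^pu(Y)-\int_q^tu(Y).
\]
The map $\Gamma$ does not depend on $(\xi_i,\xi_j)$, and it extends to a $C^1$ map of the plane. Its critical points in the rectangle are the pairs with $\det(\dot X(s),\dot X(t))=0$. Their image $\cZ$ is a null set by Sard's theorem. The map $\Psi$ is $C^1$, with Jacobian
\[
J=\det\Big(\int_p^qu'(Y)\Lambda_i,\ \int_p^qu'(Y)\Lambda_j\Big).
\]
It is a local diffeomorphism where $J\ne0$, so the set of $(\xi_i,\xi_j)$ for which
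\begin{equation}\label{null}
J\ne0\quad\text{and}\quad\Psi\in\cZ
\end{equation}
is null. By Fubini's theorem, almost surely \eqref{null} fails for each of the countably many choices of $p,q,i,j$.

Suppose now that $s<t$, $X(s)=X(t)$ and $\det(\dot X(s),\dot X(t))=0$. The continuous unit vector $u(Y)$ has zero integral over $[s,t]$, so it cannot stay parallel to one line. There are thus $s<t_1<t_2<t$ such that $u(Y(t_1))$ and $u(Y(t_2))$ are linearly independent. So are the perpendicular vectors $u'(Y(t_1))$ and $u'(Y(t_2))$. Choose rationals $p\in(s,t_1)$ and $q\in(t_2,t)$. Let $\Lambda_i,\Lambda_j$ be the tents over short dyadic intervals containing $t_1$ and $t_2$. If these intervals are short enough, then $J\neq0$ by continuity. Also $\Psi=\Gamma(s,t)\in\cZ$. Hence \eqref{null} holds for this choice, and we are in the exceptional null event.
\end{proof}

\subsection{The number of blocked steps and weak convergence}

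Call $w\in C[0,T]$ \emph{good} if the curve $\gamma(t)=\int_0^tu((\cS w)(s))\,ds$ is transversal. Fix a good $w$, and let $\eta$ and $n$ be given by Lemma \ref{lem:count}. By \eqref{lip}, \eqref{apriori} and \eqref{pathwise}, for $kh\le T$,
\begin{equation}\label{close}
\|X^\delta-\gamma\|_{kh}+\|V^\delta-\dot\gamma\|_{kh}\le C_0\|W^\delta-w\|_T+C_0\,\ep\ell\,(1+N_k).
\end{equation}
Let $\mathcal U_w\subset C[0,T]$ be the open ball with center $w$ and radius $\eta/(2C_0)$. Take $\delta$ so small that $h\le\eta$ and $C_0\ep\ell(1+n)\le\eta/2$, and suppose that $W^\delta\in\mathcal U_w$.

If $k<K$ and $N_k\le n$, the right side of \eqref{close} is at most $\eta$. Lemma \ref{lem:count} with $T'=kh$ then shows that at most $n$ of the steps $0,\dots,k$ are blocked, that is, $N_{k+1}\le n$. Since $N_0=0$, induction gives
\begin{equation}\label{bounded}
N_K\le n\quad\text{almost surely on the event }\{W^\delta\in\mathcal U_w\}.
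\end{equation}

By Lemma \ref{lem:trans}, the Brownian path $W$ is almost surely good. As $C[0,T]$ is separable, countably many of the balls $\mathcal U_w$ cover all good paths. Given $\beta>0$, some finite union $\mathcal U$ of these balls therefore has $\Pp(W\in\mathcal U)\ge1-\beta$. Let $n_*$ be the largest of the corresponding numbers $n$. Since $\mathcal U$ is open, \eqref{bounded} and Proposition \ref{prop:noise} give
\[
\liminf_{\delta\downarrow0}\Pp(N_K\le n_*)\ge\liminf_{\delta\downarrow0}\Pp(W^\delta\in\mathcal U)\ge\Pp(W\in\mathcal U)\ge1-\beta .
\]
Because $\beta$ is arbitrary and $\ep\ell\to0$, \eqref{pathwise} shows that $\|\cE^\delta\|_T\to0$ in probability. By continuity of $\cS$, the process $Y^\delta=\cS(W^\delta+\cE^\delta)$ converges in law to $\cS W$. By \eqref{apriori} and \eqref{limit}, $(X^\delta,V^\delta)$ converges in law to $(X,V)$ on $[0,T]$. This holds for every $T$, which proves Theorem \ref{thm}. \qed

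\appendix
\section{The proof of Lemma \ref{lem:count}}\label{app}

Choose $\kappa>0$ such that $|\dot\gamma(t)-\dot\gamma(s)|\le1/4$ for $|t-s|\le\kappa$. By transversality and compactness there is $c\in(0,1]$ such that
\begin{equation}\label{alt}
\max\big\{|\gamma(t)-\gamma(s)|,\ |\det(\dot\gamma(s),\dot\gamma(t))|\big\}\ge c\qquad\text{whenever }t-s\ge\kappa .
\end{equation}
Set $\eta=c/20$. Divide $[0,T]$ into $m$ intervals, on each of which $\dot\gamma$ oscillates by at most $\eta$.

Suppose that step $k$ is blocked and $t=kh\le T'$. Some point $Z(s)$ with $s<t$ lies in the disk \eqref{ahead}, so
\begin{equation}\label{witness}
(Z(s)-Z(t))\cdot\dot Z(t)>0,\qquad |Z(s)-Z(t)|\le3h .
\end{equation}
If $t-s\le\kappa$, then for all $\tau\in[s,t]$ we have $|\dot Z(\tau)-\dot Z(t)|\le\frac14+2\eta<|\dot Z(t)|$, and hence $\dot Z(\tau)\cdot\dot Z(t)>0$. Integrating in $\tau$ contradicts the first inequality in \eqref{witness}. So $t-s>\kappa$. The second inequality gives $|\gamma(t)-\gamma(s)|\le5\eta<c$, and \eqref{alt} yields
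\[
|\det(\dot\gamma(s),\dot\gamma(t))|\ge c .
\]

Let $(s',t')$ be the pair attached to another blocked step, with $s'$ in the same interval as $s$ and $t'$ in the same interval as $t$. Then
\[
Z(t')-Z(t)=(t'-t)p,\qquad Z(s')-Z(s)=(s'-s)q,
\]
where the mean velocities $p$ and $q$ are within $2\eta$ of $\dot\gamma(t)$ and $\dot\gamma(s)$ respectively. (If $s'=s$, take $q=\dot Z(s)$.) Thus $|q|\le2$ and $|\det(p,q)|\ge c-5\eta\ge c/2$. By \eqref{witness} for both pairs, the vector $(t'-t)p-(s'-s)q$ has length at most $6h$. Taking its determinant with $q$ gives $|t'-t|\le24h/c$.

Each of the $m^2$ pairs of intervals therefore accounts for at most $1+24/c$ blocked steps, and the lemma holds with $n=m^2(1+24/c)$. \qed

\end{document}
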